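\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Trop}{\mathop{\rm Trop}\nolimits}
\newcommand{\Eirr}{E^{\rm irr}}

\title{Detecting Boundary Slopes of 2-bridge Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boundary curve of every essential surface in the exterior of a 2-bridge link is strongly detected by the $\mbox{SL}_2\mathbb C$ character variety. Irreducible characters suffice unless the surface is a fiber. We also count the characters that produce each slope. The links obtained by $1/k$ surgery on the Borromean rings show that the Dehn surgery component alone is not enough.
\end{abstract}

\section{Introduction}

The essential surfaces in 2-bridge knot exteriors were classified by Hatcher and Thurston \cite{HT}, and the meridionally incompressible ones in 2-bridge link exteriors by Floyd and Hatcher \cite{FH}. In the case of links, Lash \cite{L} found an algorithm for the boundary slopes. Hoste and Shanahan \cite{HS} simplified it and determined the form of the answer. A surface which crosses the two meridians $\alpha>\beta$ times crosses the two longitudes $x\alpha+y\beta$ and $y\alpha+z\beta$ times, for integers $x\equiv z \bmod 2$, and further one-parameter families occur when $\alpha=\beta$.

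Their motivation was to decide whether all of these slopes arise from degenerating representations, by the construction of Culler and Shalen \cite{CS}. For 2-bridge knots this is a theorem of Ohtsuki \cite{O}, if one sets aside the slopes of fibers. For the Whitehead link it was proved by Lash, and Tillmann \cite{T2} showed that every boundary curve of that link is strongly detected, by the Dehn surgery component unless it bounds a fiber. Tran \cite{Tr2} has computed $A$-polynomial 2-tuples of the twisted Whitehead links. The question for an arbitrary 2-bridge link is raised in \cite{HS}, and to our knowledge it has remained open.

In this paper we answer it. We show in Theorem~\ref{thm:main} that, for every 2-bridge link, the boundary curve space is equal to the logarithmic limit set of the eigenvalue variety, and we describe this set explicitly. Thus every boundary curve is strongly detected, and not merely every pair of slopes. This includes the boundaries of meridionally compressible surfaces, which are not treated in \cite{HS}. We also determine exactly what the irreducible characters detect, and in Theorem~\ref{thm:count} we count the characters belonging to each minimal edge path.

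The idea of degenerating along a minimal path, with a root of a Chebyshev polynomial chosen at each vertex, goes back to Ohtsuki. We compute with Markoff maps in the sense of Bowditch \cite{Bo} (see \cite{MPT} for the four-holed sphere), and with a version of the elliptic generators of Akiyoshi, Sakuma, Wada and Yamashita \cite{ASWY}. Related recursions appear in the work of Chesebro \cite{Ch}.

In Section~\ref{sec:paths} we recall what we need from \cite{FH} and \cite{HS} and extend it to all essential surfaces. The main theorem is stated in Section~\ref{sec:eigen}. In Section~\ref{sec:longitude} we write the eigenvalue of a longitude as a product over the edges of a path, and in Section~\ref{sec:count} we use this to treat the case $\alpha>\beta>0$. The cases $\alpha=\beta$ and $\beta=0$ follow by a continuity argument in Section~\ref{sec:limits}. We end with an example.

\section{Paths and Boundary Curves}
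\label{sec:paths}

We follow the conventions of \cite{HS}. Let $0<p<q$ be relatively prime, with $q$ even, and let $X$ be the exterior of ${\cal L}_{p/q}=K_1\cup K_2$. An {\it essential} surface in $X$ is a nonempty, properly embedded, orientable, $\pi_1$-injective surface with no spherical or boundary parallel component. It need not be connected. A {\it fiber} is a fiber, connected or not, of a fibration $X\to S^1$. For the Hopf link every essential surface is a fiber and is detected by diagonal representations, so we assume that $q>2$.

Let $\mu_i,\lambda_i$ be the meridian and preferred longitude of $K_i$. If the boundary curves of an essential surface $S$ are oriented coherently on each torus, they represent classes $\ell_1\mu_1+\alpha\lambda_1$ and $\ell_2\mu_2+\beta\lambda_2$. We write
$$\partial S=(\ell_1,\alpha,\ell_2,\beta).$$
Each of the two pairs is defined up to sign, and a symmetry of the link exchanges them. Let ${\cal B}\subset\mathbb R^4$ be the closure of the set of all real multiples of these vectors, with all choices of sign. This is the cone on the {\it boundary curve space}.

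We draw the diagrams of Floyd and Hatcher in the upper half-plane, and regard $\infty=1/0$ as larger than every rational number. Call a vertex {\it even} or {\it odd} according to its denominator. The Farey edges from even to odd vertices cut the plane into ideal quadrilaterals.
\begin{itemize}
\item The diagram $D_1$ consists of their sides (type $A$) and the diagonals between odd vertices (type $C$).
\item The diagram $D_\infty$ consists of their sides (type $B$) and the diagonals between even vertices (type $D$). The map $r\mapsto 2r$ carries it to the Farey tessellation.
\item For $1<t<\infty$, the diagram $D_t$ has a {\it midpoint} on each side, dividing it into an $A$-edge at the even end and a $B$-edge at the odd end. In each quadrilateral the four midpoints are joined to form a rectangle, whose $C$-edges cut off the even corners and whose $D$-edges cut off the odd corners.
\end{itemize}
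A path is {\it minimal} if no two consecutive edges lie in a common face. Unless we say otherwise, paths run from $\infty$ to $p/q$. A {\it string} is a minimal path of $A$ and $D$-edges in which any two consecutive edges are separated, at their common vertex, by exactly one edge of the diagram. The following is contained in Theorem~3.1 and Proposition~6.1 of \cite{FH}; see also the accounts in \cite{GHS} and \cite{EMRR}.

\begin{theorem}[Floyd and Hatcher]
\label{thm:FH}
Let $S$ be essential and meridionally incompressible, with $\alpha\ge\beta\ge0$. Then $\alpha>0$, and $S$ is isotopic to a surface carried by the branched surface of a minimal path in $D_{\alpha/\beta}$. If this path is a string, then $S$ is a fiber.
\end{theorem}

Let $\gamma$ be a minimal path in $D_t$, with $1<t<\infty$. Collapsing its $A$ and $C$-edges gives a path $\bar\gamma=\{v_0,\dots,v_N\}$ in $D_\infty$. The {\it fan} at an interior vertex $v$ of $\bar\gamma$ is the set of triangles of $D_\infty$ between the two edges of $\bar\gamma$ at $v$. We write $h=h_v$ for the number of these triangles. If $v$ is odd, then $\gamma$ passes through it on two $B$-edges and $h\ge2$.

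Suppose that $v$ is even. Number the midpoints around $v$ consecutively, so that $\gamma$ arrives at midpoint $0$ and departs from midpoint $k\ge0$. Give the odd neighbors of $v$ the same numbers, and give the even neighbors the half-integers in between. Minimality leaves exactly three possibilities.
\begin{itemize}
\item[(A)] The midpoints are joined by two $A$-edges, and $k\ge2$. The predecessor of $v$ in $\bar\gamma$ has number $0$ or $\pm\frac12$, and its successor has number $k$ or $k\pm\frac12$.
\item[(C)] The midpoints are joined by $k\ge1$ edges of type $C$. The predecessor has number $0$ or $-\frac12$, and the successor has number $k$ or $k+\frac12$.
\item[(D)] We have $k=0$, and the predecessor and successor have numbers $-\frac12$ and $\frac12$.
\end{itemize}
In each case $h\ge2$, so $\bar\gamma$ is minimal. The path $\gamma$ is determined by $\bar\gamma$, the vertices cut off by its $D$-edges, and the set of vertices at which (C) occurs.

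Put $\delta(r,s)=1$ if $r>s$ and $\delta(r,s)=-1$ if $r<s$, and let
$$\kappa=\sum_{i=2}^N\delta(v_{i-1},v_i).$$
Let $c$ and $d$ be the signed numbers of $C$-edges and of $D$-edges in $\gamma$, where an edge counts $+1$ if the vertex which it cuts off is on its left, and $-1$ otherwise. Finally, let $l$ be the linking number given by Equation~(1) of \cite{HS}. It depends only on $p/q$. The next lemma restates the main computation of \cite{HS} in these terms.

\begin{lemma}
\label{lem:formula}
A surface carried by the branched surface of $\gamma$, with $\alpha>\beta>0$, has boundary
$$V_\gamma(\alpha,\beta)=\big((\kappa+l)\alpha+d\beta,\ \alpha,\ d\alpha+(\kappa+l-2c)\beta,\ \beta\big).$$
\end{lemma}

{\bf Proof:} In \cite{HS}, $(\ell_1,\ell_2)=M(\gamma)+l(\alpha,\beta)$, where $M$ is additive on paths. By Lemma~3 there, a path of $A$ and $B$-edges has $M=(\sum\delta)(\alpha,\beta)$, summed over the Farey edges traversed after the first. By Lemma~4 there, the counterclockwise boundary of a triangle has $M=(0,-2\beta)$ if it contains a $C$-edge, and $M=(\beta-\alpha,\alpha-\beta)$ if it contains a $D$-edge.

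Push each $C$ and $D$-edge of $\gamma$ across its triangle and cancel any backtracking. The result is $\bar\gamma$ with each $D$-edge $\{r,s\}$ replaced by $\{r,o,s\}$, where $o$ is the vertex cut off. We have $\delta(r,o)+\delta(o,s)=\delta(r,s)\pm1$, with the plus sign when $o$ is on the left. Hence
$M(\gamma)=(\kappa+d)(\alpha,\beta)+c\,(0,-2\beta)+d\,(\beta-\alpha,\alpha-\beta)$.
\hfill$\Box$

\medskip
Let ${\cal C}_\gamma$ be the closed set consisting of the vectors
$$\begin{array}{rll}
\mbox{(i)}&V_\gamma(\alpha,\beta),&\alpha\ge\beta\ge0,\\
\mbox{(ii)}&\alpha\,(\kappa+l+d-c+sc,\ 1,\ \kappa+l+d-c-sc,\ 1),&\alpha\ge0,\ -1\le s\le1,\\
\mbox{(iii)}&\alpha\,(\kappa+l,\ 1,\ sd,\ 0),&\alpha\ge0,\ -1\le s\le1,
\end{array}$$
together with their images under changing the sign of either pair and exchanging the pairs. Notice that (ii) and (iii) reduce to $V_\gamma(\alpha,\alpha)$ and $V_\gamma(\alpha,0)$ when $s=1$.

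\begin{lemma}
\label{lem:upper}
If $S$ is any essential surface, then $\partial S\in{\cal C}_\gamma$ for some minimal path $\gamma$ in $D_t$, $1<t<\infty$. If $S$ is not a fiber, we may choose $\gamma$ not to be a string.
\end{lemma}

{\bf Proof:} We may assume that $\alpha\ge\beta\ge0$. If $\beta>0$, then $S$ is meridionally incompressible, since every meridian meets $\partial S$. So if $\alpha>\beta>0$ we apply Theorem~\ref{thm:FH} and Lemma~\ref{lem:formula}.

Suppose that $\alpha=\beta>0$, and let $\gamma_1$ be the path in $D_1$ given by Theorem~\ref{thm:FH}. Replace each $C$-edge of $\gamma_1$ by the path of type $BCB$ in $D_t$ which cuts off the even vertex on the left, and subdivide the other edges. At an odd vertex of $\gamma_1$, suppose that the turn is through $h\ge2$ triangles of $D_1$ and that $j$ of the two edges have type $C$. The two $B$-edges at this vertex are then $(h-j)/2$ quadrilaterals apart for a left turn, and $(h+j)/2$ apart for a right turn. If this number is $0$, cancel them, and if it is $1$, replace them by a $D$-edge. Such a $D$-edge never shares a quadrilateral with an adjacent $C$-edge, so the resulting path $\gamma$ is minimal. It is a string only if $\gamma_1$ is, and $c$ is the number of $C$-edges of $\gamma_1$.

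Let $\gamma'$ be obtained from $\gamma_1$ by pushing every $C$-edge to the left. By \cite[Lemma~5]{HS}, the value of $M$ for $S$ is $M(\gamma')-\sum_{i=1}^c(2n_i,2\alpha-2n_i)$ with $0\le n_i\le\alpha$. By the proof of Lemma~\ref{lem:formula}, setting every $n_i=0$ gives $V_\gamma(\alpha,\alpha)$. Thus $\partial S$ has the form (ii).

Suppose that $\beta=0$. Compress $S$ meridionally until it becomes a meridionally incompressible essential surface $S'$. The process stops, since the compressing curves are disjoint and pairwise nonparallel in $S$. It does not change $\alpha$, so $\alpha>0$, and each step only adds two meridians of $K_2$ to the boundary. Let $\gamma_\infty$ be the path of $S'$ in $D_\infty$.

We lift $\gamma_\infty$ to $D_t$, letting every $D$-edge cut off the vertex on its left. At an even vertex use (C) or (D) if the fan is on the left or if both edges have type $B$, and use (A) otherwise. In the last case $k\ge(h+1)/2$, so $k\ge2$. The resulting path $\gamma$ is minimal, it is a string only if $\gamma_\infty$ is, and $d$ is the number of $D$-edges of $\gamma_\infty$. The slope of $S'$ on $K_1$ is obtained by putting $\beta=0$ in Lemma~\ref{lem:formula}, and so is $\kappa+l$. On $K_2$, each $D$-edge contributes $\alpha$ meridians and each $B$-edge none (see \cite[Section~3]{HS} or \cite[Section~2]{GHS}). Hence $S$ has at most $d\alpha$ meridians, and $\partial S$ has the form (iii).

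It remains to show that $S=S'$ when $S'$ is a fiber. Otherwise, the surface preceding $S'$ is obtained from $S'$ by attaching an annulus $C\times I$, where $X$ cut along $S'$ is $S'\times I$ and $C$ is a boundary curve of $S'$. Since $q>2$, the components of $S'$ have negative Euler characteristic, so there is an essential arc $J$ in $S'$ from $C$ to itself. The loop $\partial(J\times I)$ is nontrivial in the tubed surface and trivial in $X$, a contradiction.
\hfill$\Box$

\section{The Eigenvalue Variety}
\label{sec:eigen}

Given a representation $\pi_1X\to\mbox{SL}_2\mathbb C$, let $m,l_1$ be the eigenvalues of $\mu_1,\lambda_1$ on a common eigenvector, and let $n,l_2$ be those of $\mu_2,\lambda_2$. The {\it eigenvalue variety} $E\subset(\mathbb C^*)^4$ is the Zariski closure of the set of all such 4-tuples. Let $\Eirr$ be the closure of those which come from irreducible representations.

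By a {\it valued field} we mean an algebraically closed field $F\supset\mathbb C$ with a non-archimedean absolute value that is trivial on $\mathbb C$. To a point of $(F^*)^4$ we assign the vector
$$(\ell_1,\alpha,\ell_2,\beta)=(-\log|l_1|,\ \log|m|,\ -\log|l_2|,\ \log|n|).$$
For a subvariety $W$ of $(\mathbb C^*)^4$, let $\Trop W$ be the set of vectors of its points over all valued fields. This is the cone on the logarithmic limit set of $W$. We need three facts.
\begin{itemize}
\item The set $\Trop W$ is a finite union of rational polyhedral cones, of pure dimension $\dim W$ if $W$ is irreducible \cite{Be,BG}.
\item Let $F$ be the algebraic closure of $\mathbb C(\tau)$, with $|\tau|=e$. If $W$ is irreducible, then the $F$-points with a given rational vector in $\Trop W$ are Zariski dense in $W$ \cite[Theorem~3.2.3]{MS}. Hence a nonzero rational point of $\Trop E$ comes from a representation over $F$, that is, from an ideal point of a curve of characters. For a point of $\Trop\Eirr$, the representation can be taken to be irreducible.
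\item Such a point is a multiple of $\partial S$ for an essential surface $S$ associated to the ideal point \cite{T1}. In particular, $\Trop E\subset{\cal B}$.
\end{itemize}
Accordingly, a boundary curve is {\it strongly detected} if it lies in $\Trop E$.

If lk is the linking number of $K_1$ and $K_2$, then the vectors of diagonal representations fill the two planes
$$\Pi_\pm=\{(\pm\mbox{lk}\,\beta,\ \alpha,\ \pm\mbox{lk}\,\alpha,\ \beta)\}.$$
These contain the boundary of every fiber, because the boundary curves of a fiber are coherently oriented and so are determined by its homology class.

\begin{theorem}
\label{thm:main}
For every 2-bridge link,
$$\Trop\Eirr=\bigcup_\gamma{\cal C}_\gamma\qquad\mbox{and}\qquad\Trop E={\cal B}=\Pi_+\cup\Pi_-\cup\bigcup_\gamma{\cal C}_\gamma,$$
where $\gamma$ runs over the minimal paths in $D_t$, $1<t<\infty$, that are not strings. In particular, the boundary curve of every essential surface is strongly detected. If the surface is not a fiber, then its boundary curve is detected by a curve of characters which are generically irreducible.
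\end{theorem}

The proof occupies the next three sections.

\section{A Formula for the Longitude}
\label{sec:longitude}

The bridge sphere is the quotient of $\mathbb R^2-\mathbb Z^2$ by the half-turns about the points of $\mathbb Z^2$. It double covers the quotient $\cal O$ by the half-turns about the points of $\Lambda=\mathbb Z\times\frac12\mathbb Z$. The orbifold $\cal O$ is a sphere with two punctures and two cone points of order two.

Place a base point just to the right of the origin, and let $a$ be the counterclockwise loop in $\cal O$ around that puncture. For $r\in\mathbb Q\cup\{\infty\}$, let $\eta_r$ be the loop which follows the ray of slope $r$ in the right half-plane (upward if $r=\infty$) to the first point of $\Lambda$, circles it counterclockwise in $\cal O$, and returns. This point is a cone point if $r$ is even, and the puncture of $K_2$ if $r$ is odd. Put $b=\eta_0$. If $r<u<s$ span a triangle of $D_\infty$, then the three segments project to disjoint arcs with different endpoints, so
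\begin{equation}
a\,\eta_r\eta_u\eta_s=1.\label{eq:loops}
\end{equation}

For even $r$, the loop of slope $r$ on the bridge sphere is $(a\eta_r)^2$. Killing $(a\eta_\infty)^2$ gives the group of the lower tangle, which is free on $a$ and $b$. The element $w=\eta_{p/q}\eta_\infty^{-1}$ runs along the upper arc of $K_1$ and returns along the lower one. So it is a longitude, oriented as in \cite{HS}, with $a=\mu_1$. Since $\eta_\infty$ now inverts $a$, we have $(a\eta_{p/q})^2=awa^{-1}w^{-1}$. Thus $\pi_1X=\langle a,b\mid aw=wa\rangle$, and $\lambda_1=wa^{j+1}$ for some integer $j$ depending only on the link. A symmetry of the link exchanges $a$ with $b$ and takes $\lambda_1$ to a preferred longitude of $K_2$. We orient $K_2$ accordingly, which has no effect on $\cal B$ or $E$.

Let $A,B\in\mbox{SL}_2F$ be either an irreducible pair or a pair of diagonal matrices, and put
$$x=\tr A=m+m^{-1},\qquad y=\tr B=n+n^{-1},\qquad z=\tr AB.$$
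There is a matrix $H\in\mbox{SL}_2F$ of trace zero which conjugates $A$ and $B$ to their inverses. (In the irreducible case it is a multiple of $AB-BA$.) Put $R_0=B$ and $R_\infty=AH$, and define the other $R_r$ by requiring that
$$AR_rR_uR_s=I$$
for every triangle $r<u<s$. The two vertices opposite an edge then carry matrices with the same trace. Starting from the triangle $\{0,\frac12,\infty\}$, we see that $\theta_r=\tr R_r$ is $0$ for even $r$ and $y$ for odd $r$. By (\ref{eq:loops}), $R_r$ represents $\eta_r$ up to sign, so $w(A,B)=\pm R_{p/q}R_\infty^{-1}$.

Define the {\it Markoff map} by $f(r)=\tr AR_r$. Then $f(\infty)=0$ and $f(0)=z$. The Fricke relations for four matrices with product $I$ give the following. If $u$ and $u'$ are opposite the edge $\{r,s\}$, then
\begin{equation}
f(u)+f(u')=x\theta_u-f(r)f(s).\label{eq:edge}
\end{equation}
If a triangle has values $g,g'$ at its even vertices and $T$ at its odd vertex, then
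\begin{equation}
g^2+g'^2+gg'T+\Delta(T)=0,\qquad\Delta(T)=T^2-xyT+x^2+y^2-4.\label{eq:triangle}
\end{equation}
In particular $f(\frac12)^2=-\Delta(z)=2-\tr[A,B]$. The roots of $\Delta$ are $z_\pm=mn^{\pm1}+m^{-1}n^{\mp1}$.

By induction from (\ref{eq:edge}),
$$f(p/q)=\pm f(\tfrac12)\,\varphi(x,y,z),$$
where $\varphi$ is a polynomial which is symmetric in $x$ and $y$, and monic of degree $q/2-1$ in $z$. When $x=y=0$ and $z=-2\cos\vartheta$, the relations are solved by $f(r)=-2\cos(Q\vartheta+P\pi/2)$, where $2r=P/Q$. Hence $\varphi(0,0,z)=\pm\sin(q\vartheta/2)/\sin\vartheta$, and so $\varphi$ is not divisible by $z-z_+$ or $z-z_-$.

Let $Y$ be the surface $\varphi=0$ in the coordinates $(m,n,z)$. The matrix $w(A,B)$ commutes with $A$ if and only if $R_{p/q}$ inverts $A$, that is, if and only if $f(p/q)=0$. So the irreducible characters of $\pi_1X$ correspond to the points of $Y$ with $\Delta(z)\ne0$, and these are dense in $Y$. It follows that
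$$a\mapsto\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad b\mapsto\begin{pmatrix}n&0\\z-z_+&n^{-1}\end{pmatrix}$$
is a representation at every point of $Y$. The image of $\lambda_1$ is upper triangular, with diagonal entries $l_1$ and $l_1^{-1}$ that are polynomials in $m^{\pm1},n^{\pm1},z$. By symmetry, $l_2(m,n,z)=l_1(n,m,z)$. We obtain a map $Y\to\Eirr$ with dense image. Since only elements of trace $\pm2$ commute with a nontrivial parabolic,
\begin{equation}
l_1=l_2\ \mbox{ where }m=n,\qquad l_2=\pm1\ \mbox{ where }n=1.\label{eq:special}
\end{equation}

Given an edge of $D_\infty$ oriented from $r$ to $s$, let $f_L$ and $f_R$ be the values of $f$ at the opposite vertices on its left and right. Define
$$P(r,s)=mf_L+m^{-1}f_R+\left\{\begin{array}{ll}-2y&\mbox{for a $D$-edge,}\\ yg&\mbox{for a $B$-edge with value $g$ at its even end.}\end{array}\right.$$
Also let $\Delta_r=f(r)^2-x\theta_rf(r)+x^2+\theta_r^2-4$.

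\begin{lemma}
\label{lem:product}
We have $P(r,s)P(s,r)=\Delta_r\Delta_s$. For any path $\{v_0,\dots,v_N\}$ in $D_\infty$ from $\infty$ to $p/q$, the identity
$$l_1^2\prod_{i=1}^NP(v_i,v_{i-1})=m^{2(j-\kappa)}\prod_{i=1}^NP(v_{i-1},v_i)$$
holds on $Y$ and for diagonal representations. The same statements hold for $l_2$, with the same $f$, if we exchange $m$ with $n$ and $x$ with $y$.
\end{lemma}

{\bf Proof:} By density we may assume that $A=\mbox{diag}(m,m^{-1})$ with $\epsilon=m-m^{-1}\ne0$, and that the pair $A,B$ is irreducible or diagonal. A matrix $Z$ has lower right entry $(m\tr Z-\tr AZ)/\epsilon$. Let $\xi_r$ and $\xi_r'$ be the upper right and lower left entries of $R_r$. From $\det R_r=1$ we get $\epsilon^2\xi_r\xi_r'=-\Delta_r$.

Suppose that $r<s$. The opposite vertex $u$ on the left lies outside the interval $[r,s]$, so $\tr R_rR_s=f_L$ and $\tr AR_rR_s=\theta_u$. The lower right entry of $R_rR_s$ therefore gives
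$$\epsilon^2\xi_r'\xi_s=\epsilon(mf_L-\theta_u)-(m\theta_r-f(r))(m\theta_s-f(s))=mP(r,s),$$
where the last step uses (\ref{eq:edge}). In the same way the upper left entry gives $\epsilon^2\xi_r\xi_s'=m^{-1}P(s,r)$. Multiplying proves the first assertion. Moreover, for either order of $r$ and $s$,
$$\epsilon^2\xi_r'\xi_s=m^{-\delta(r,s)}P(r,s).$$

Multiply these equations along the path, and also along its reverse, and compare. We find that
$$\xi_{p/q}\,\xi'_\infty\prod P(v_i,v_{i-1})=m^{-2(\kappa+1)}\,\xi_\infty\,\xi'_{p/q}\prod P(v_{i-1},v_i).$$
The matrices $R_\infty$ and $R_{p/q}$ have zero diagonal, so $\xi\xi'=-1$ for both, and $l_1=\pm m^{j+1}\xi_{p/q}/\xi_\infty$. The identity follows. The last statement holds because (\ref{eq:edge}) and (\ref{eq:triangle}) are symmetric in $x$ and $y$.
\hfill$\Box$

\section{Counting Characters}
\label{sec:count}

Let $\gamma$ be a minimal path in $D_t$, $1<t<\infty$. At a vertex $v$ of $D_1$ in the interior of $\gamma$, let $k_v\ge2$ be the number of quadrilaterals between the two edges of $\gamma$. Let $r$ be the number of maximal subpaths of $\gamma$ that consist of $B$ and $C$-edges, and define
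$$\nu(\gamma)=2^r\prod_v(k_v-1).$$
Notice that $\nu(\gamma)=1$ exactly when $\gamma$ is a string.

\begin{theorem}
\label{thm:count}
Let $m$ and $n$ lie in a valued field, with $\alpha=\log|m|>\beta=\log|n|>0$. The $q/2-1$ roots of $\varphi(x,y,z)$, counted with multiplicity, can be distributed among the minimal paths in $D_t$ in such a way that $\gamma$ receives $\lfloor\nu(\gamma)/2\rfloor$ roots, each of which has vector $V_\gamma(\alpha,\beta)$.
\end{theorem}

We need four lemmas. The first is combinatorial. Assign a number $\nu_v$ to each vertex of $\bar\gamma$ except the last, as follows.
$$\begin{array}{l|l}
\mbox{vertex}&\nu_v\\ \hline
v=\infty&2\mbox{ if $\bar\gamma$ leaves by a $B$-edge, }1\mbox{ if by a $D$-edge}\\
v\mbox{ odd}&h-1\\
\mbox{case (A)}&2(k-1)\mbox{ if $\bar\gamma$ leaves by a $B$-edge, }k-1\mbox{ if by a $D$-edge}\\
\mbox{case (C)}&1\mbox{ if $\bar\gamma$ arrives by a $B$-edge, }2\mbox{ if by a $D$-edge}\\
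\mbox{case (D)}&1
\end{array}$$
A maximal subpath of $B$ and $C$-edges begins either with a $B$-edge following an $A$-edge or with a $C$-edge following a $D$-edge. Hence $\nu(\gamma)=\prod\nu_v$.

\begin{lemma}
\label{lem:sum}
The sum of $\nu(\gamma)$ over all minimal paths in $D_t$ is $q$.
\end{lemma}

{\bf Proof:} Fix a minimal path $\bar\gamma$ in $D_\infty$, and suppose that it has been lifted as far as an even vertex $v$. We claim that the sum of $\nu_v$ over all ways to lift $v$ and the next edge is $h-1$. Let $i\in\{0,\pm\frac12\}$ be the number of the predecessor, so that the successor has number $i+h/2$.
\begin{itemize}
\item If $i+h/2=k$ is an integer, then (A) contributes $2(k-1)$ and (C) contributes $1-2i$.
\item If $i+h/2=k+\frac12$ with $k\ge1$, then (A) contributes $(k-1)+k$ and (C) contributes $1-2i$.
\item If $i+h/2=\frac12$, then $h=2$ and only (D) occurs.
\end{itemize}
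The total is $h-1$ in each case. The first edge contributes a total of $2$. So it suffices to show that $\sum_{\bar\gamma}\prod(h_v-1)=q/2$.

Double all vertices, so that $\bar\gamma$ lies in the Farey tessellation and ends at a fraction with denominator $q/2$. Write $Q(r)$ for the denominator of $r$. Each vertex of a minimal path from $\infty$ is a parent of the next \cite[Section~2]{HS2}. Let $W(r,u)$ be the sum of $\prod(h_v-1)$ over the minimal paths to $r$ which arrive from its parent $u$. We claim that $W(r,u)=Q(r)-Q(u)$. This is clear if $Q(u)\le1$. Otherwise $r$ is the Farey sum of one parent $u_1$ of $u$ and $i\ge1$ copies of $u$. The turn at $u$ is through $i$ triangles if we come from $u_1$, and through $i+1$ if we come from the other parent $u_2$. By induction,
$$W(r,u)=(i-1)Q(u_2)+iQ(u_1)=Q(r)-Q(u).$$
Summing over the two parents of $r$ gives $Q(r)$.
\hfill$\Box$

\medskip
For the rest of this section we fix $m$ and $n$ as in Theorem~\ref{thm:count}, so that $|x|>|y|>1$. Write $u\approx u'$ if $|u-u'|<|u'|$, and $u\equiv u'$ if $|u-u'|<1$. From now on $i=\sqrt{-1}$ when it is not an index. Say that $f$ is {\it small} at an even vertex $v$ if $|f(v)|\le|y|$, and at an odd vertex $v$ if $|f(v)|\le1$.

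\begin{lemma}
\label{lem:edge}
Suppose that $f$ is small at both ends of an edge of $D_\infty$. For a $D$-edge, the values at the two opposite vertices are $\approx xy$ and $\approx x/y$. For a $B$-edge they are $\approx ix$ and $\approx-ix$. In particular, $f$ is not small at all three vertices of any triangle.
\end{lemma}

{\bf Proof:} The two values are the roots of (\ref{eq:triangle}), viewed as a quadratic equation. Their product is $\approx x^2$. Their sum is $\approx xy$ for a $D$-edge, and has absolute value at most $|y|$ for a $B$-edge.
\hfill$\Box$

\medskip
For a $D$-edge as in the lemma, we call the opposite vertex with value $\approx x/y$ its {\it center}.

Now let $v$ be an interior vertex of a minimal path in $D_\infty$. Let $u_0,\dots,u_h$ be the values of $f$ at the successive neighbors of $v$ in the fan, from the predecessor to the successor. By (\ref{eq:edge}),
\begin{equation}
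u_{j+1}+f(v)u_j+u_{j-1}=\left\{\begin{array}{ll}xy&\mbox{if $v$ and its $j$th neighbor are both even,}\\0&\mbox{otherwise.}\end{array}\right.\label{eq:fan}
\end{equation}
Define the Chebyshev polynomials $\sigma_j(Z)$, $j\in\mathbb Z$, by $\sigma_0=0$, $\sigma_1=1$ and $\sigma_{j+1}+Z\sigma_j+\sigma_{j-1}=0$. They satisfy $\sigma_j^2+Z\sigma_j\sigma_{j+1}+\sigma_{j+1}^2=1$, and $\sigma_j$ has $j-1$ distinct roots for $j\ge1$.

\begin{lemma}
\label{lem:vertex}
Suppose that $f$ is small at $v$, its predecessor, and its successor.
\begin{enumerate}
\item If $v$ is odd, then $\sigma_h(f(v))\equiv0$.
\item Suppose that $v$ is even and that $g=f(v)$ has $|g|=|y|$. Then the number $k$ of even vertices among the neighbors $1,\dots,h-1$ is positive, and
$$|g^2+y^2-4|=|y|^{2-2k}.$$
In particular $g\approx\pm iy$. If the incoming edge has type $B$, then $u_1\approx xy/g$, and if it has type $D$, then its center lies in the fan. The same holds for the outgoing edge, with $u_{h-1}$ in place of $u_1$.
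\end{enumerate}
\end{lemma}

{\bf Proof:} If $v$ is odd, then $u_h=\sigma_hu_1-\sigma_{h-1}u_0$ and $u_1\approx\pm ix$. This gives the first part.

Let $v$ be even. If $k=0$, then $h=2$ and both edges have type $D$. Now $gu_1=-u_0-u_2$ and $|u_1|\ge|x/y|$, which gives $|g|<|y|$. So $k\ge1$.

The recurrence (\ref{eq:fan}) has a solution $u^*$ of period two, with value $2xy/(4-g^2)$ at the odd neighbors and $-gxy/(4-g^2)\approx xy/g$ at the even ones. The differences $\tilde u_j=u_j-u_j^*$ satisfy the homogeneous recurrence. In terms of them, (\ref{eq:triangle}) becomes
$$\Omega:=\tilde u_0^2+g\tilde u_0\tilde u_1+\tilde u_1^2=-\frac{(g^2+x^2-4)(g^2+y^2-4)}{g^2-4}.$$
Eliminating $\tilde u_1$ by means of $\tilde u_h=\sigma_h\tilde u_1-\sigma_{h-1}\tilde u_0$ gives
$$\sigma_h^2\,\Omega=\tilde u_0^2+\tilde u_h^2+(\sigma_{h-1}-\sigma_{h+1})\tilde u_0\tilde u_h.$$
Here $|\sigma_j(g)|=|y|^{j-1}$ for $j\ge1$. Each of $|\tilde u_0|$ and $|\tilde u_h|$ is $|x/y|$ for a $B$-edge and $|x|$ for a $D$-edge, so the last term dominates. If $e$ of the two edges have type $B$, then $h=2k+2-e$, and
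$$|\Omega|=|x|^2|y|^{-e}|y|^{2-h}=|x|^2|y|^{-2k}.$$
This gives the stated value of $|g^2+y^2-4|$.

Finally, $|\tilde u_1|\le\max\{|x||y|^{1-h},|\tilde u_0/y|\}$. For a $B$-edge this is less than $|x|$, so $u_1\approx xy/g$. For a $D$-edge it is at most $|x/y|$, so $|u_1|\le|x/y|$. The outgoing edge is symmetric.
\hfill$\Box$

\medskip
We parameterize the Markoff maps with $f(\infty)=0$ by $\zeta\in F^*$, setting
$$f(0)=\frac{xy}2+C(\zeta+\zeta^{-1}),\qquad f(\tfrac12)=iC(\zeta-\zeta^{-1}),\qquad C=\frac{z_+-z_-}4\approx\frac{xy}4.$$
Every $f(r)$ is then a Laurent polynomial in $\zeta$. The zeros of $f(p/q)$ are $\zeta=\pm1$, which come from diagonal representations, together with a pair $\zeta^{\pm1}$ for each root of $\varphi$. Thus there are $q$ zeros in all. Zeros are always counted with multiplicity.

A {\it disc} is a closed disc $\{|\zeta-\zeta_0|\le|\varrho|\}$, with $\varrho\in F^*$, that does not contain $0$. We recall some elementary facts. A Laurent polynomial $G$ with $\max|G|=1$ on a disc reduces to a nonzero polynomial in the residue of $(\zeta-\zeta_0)/\varrho$. The number of zeros of $G$ in a residue class is the multiplicity of the corresponding root of the reduction. In particular, a function with only finitely many residues on a disc has constant residue, and a function without zeros has constant absolute value. We also have the following form of Rouch\'e's theorem.

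\begin{lemma}
\label{lem:rouche}
Let $G$ and $G'$ be Laurent polynomials. Suppose that $G$ has $e\ge1$ zeros in a disc $U$, and that $\max_U|G|\ge1$. Suppose that $G'\equiv\Phi(G)$ at all points of $U$ where $|G|\le1$, for a nonzero complex polynomial $\Phi$. If $Z_0$ is a root of $\Phi$ of multiplicity $\mu$, then $G'$ has $e\mu$ zeros in $U$ at which $G\equiv Z_0$.
\end{lemma}

{\bf Proof:} The part of $U$ where $|G|\le1$ is a finite disjoint union of discs. On these $G$ has nonconstant reductions $\bar G$, whose degrees add up to $e$, and $G'$ reduces to $\Phi\circ\bar G$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:count}:} Say that $\zeta$ has {\it type $\gamma$ up to $v_i$} if the following hold.
\begin{itemize}
\item The map $f$ is small at $v_0,\dots,v_i$.
\item Each $D$-edge of $\gamma$ before $v_i$ cuts off the center of the corresponding edge of $\bar\gamma$.
\item At each interior even vertex $v$ before $v_i$, we have $|f(v)|=|y|$ if and only if case (C) occurs.
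\end{itemize}
When $i=N$ we say that $\zeta$ has {\it type $\gamma$}. We will first count the zeros of $f(p/q)$ of each type and then compute their vectors.

\medskip
{\it Step 1: there are at least $\nu(\gamma)$ zeros of type $\gamma$.} Call a disc {\it good of level $i$} if all of its points have type $\gamma$ up to $v_i$, it contains a zero of $f(v_i)$, and the maximum of $|f(v_i)|$ on it is $|y|$ or $1$ according as $v_i$ is even or odd. Its {\it weight} is the number of zeros of $f(v_i)$ which it contains.

The vertex $v_1$ is $0$, $\frac12$ or $1$, and $f(1)=xy-f(0)$. In each case $f$ can be small at $v_1$ only if $\zeta\approx\pm1$, so the set where it is small is a union of discs of total weight $2$. If $v_1=\frac12$, there is one disc around $\zeta=1$, on which the center of the first edge is $1$, and one around $\zeta=-1$, on which it is $0$. So there are disjoint good discs of level $1$ with total weight $\nu_\infty$.

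Let $U$ be a good disc of level $i<N$ and weight $e$, and put $v=v_i$. We claim that $u_h=f(v_{i+1})$ has $e\nu_v$ zeros in $U$ which have type $\gamma$ up to $v_{i+1}$. If the incoming edge has type $B$, then $u_1\approx\pm ix$, and the sign is constant on $U$. We apply Lemma~\ref{lem:rouche} in four cases, writing $g=f(v)$ when $v$ is even.

If $v$ is odd, then $u_h/x\equiv\pm i\sigma_h(f(v))$ on $U$. This gives $e(h-1)$ zeros.

In case (D), $u_1\approx x/y$ and so $u_2/x\equiv-g/y$. This gives $e$ zeros with $|g|<|y|$, and the outgoing edge has the same center as the incoming one.

In case (C), put $Z=g/y$. If the incoming edge has type $B$, then (\ref{eq:fan}) gives
$$u_h/(xy^{h-1})\equiv(-Z)^{h-2}(1\mp iZ).$$
If it has type $D$, then $u_1\approx x/y$ and $h\ge3$, and (\ref{eq:fan}) gives
$$u_h/(xy^{h-2})\equiv(-Z)^{h-3}(1+Z^2).$$
The nonzero roots yield $e$ and $2e$ zeros respectively, all with $|g|=|y|$. By Lemma~\ref{lem:vertex}, an outgoing $D$-edge then has its center in the fan, as required.

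In case (A), number the neighbors of $v$ by integers and half-integers as in Section~\ref{sec:paths}. The values of $f/(xy)$ at the neighbor $0$ and at one of the neighbors $\pm\frac12$ are $\equiv0$. Where $|g|\le1$, it follows from (\ref{eq:fan}) by induction that
$$f/(xy)\equiv\sigma_j(g)^2\ \mbox{ at the neighbor }j,\qquad f/(xy)\equiv\sigma_j(g)\sigma_{j+1}(g)\ \mbox{ at the neighbor }j+\tfrac12.$$
So $u_h/(xy)$ is congruent to $\sigma_k^2$ for an outgoing $B$-edge, and to $\sigma_k\sigma_{k\pm1}$ for an outgoing $D$-edge. The roots of $\sigma_k$ yield $2e(k-1)$ and $e(k-1)$ zeros respectively. At these zeros $|g|<|y|$, and $|f|<|xy|$ at the neighbor $k$. Thus that neighbor is the center of an outgoing $D$-edge. This proves the claim.

Let $G$ be $f(v)$ if $v$ is odd and $f(v)/y$ if $v$ is even. The residue of $G$ takes all values on $U$. By Lemma~\ref{lem:vertex}, it takes only finitely many values at the points of $U$ where $f$ is small at $v_{i+1}$. Hence each zero found above lies in a largest disc $U'\subsetneq U$ on which $f$ is small at $v_{i+1}$, and the residue of $G$ is constant on $U'$. If the outgoing edge has type $D$, then by Lemma~\ref{lem:edge} the values at its opposite vertices have no zeros on $U'$, so its center is also constant. Thus $U'$ is good of level $i+1$. Any two such discs are equal or disjoint, and their total weight is at least $e\nu_v$. Step~1 follows by induction.

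\medskip
{\it Step 2: there are no other zeros.} We first show that a point cannot have two types. Suppose that two minimal paths in $D_\infty$ to $p/q$ first diverge after a vertex $v$. Move $v$ to $\infty$ in the Farey tessellation. A continued fraction whose terms after the first have absolute value at least $2$ lies within distance less than $1$ of its first term. So the next vertices of the two paths are consecutive integers, and they span a triangle with $v$. By Lemma~\ref{lem:edge}, $f$ cannot be small along both paths. Hence $\zeta$ determines $\bar\gamma$, and then the definition of type determines $\gamma$.

By Step~1 and Lemma~\ref{lem:sum}, each of the $q$ zeros of $f(p/q)$ has a type, and exactly $\nu(\gamma)$ of them have type $\gamma$. Replacing $\zeta$ by $\zeta^{-1}$ changes the sign of $f$ at the even vertices, and so preserves types. The zeros $\zeta=1$ and $\zeta=-1$ have different types, since for both $v_1=\frac12$ and the centers of the first edge differ. Therefore $\lfloor\nu(\gamma)/2\rfloor$ roots of $\varphi$ have type $\gamma$.

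\medskip
{\it Step 3: the vector of a zero of type $\gamma$.} We apply Lemma~\ref{lem:product} to $\bar\gamma$. An edge from $r$ to $s$ contributes $\frac12\log|P(r,s)/P(s,r)|$ to $\log|l_1|$, and we use Lemma~\ref{lem:edge} to evaluate this. For a $B$-edge, $|P(r,s)|=|P(s,r)|=|x|^2$, and the contribution is $0$. For a $D$-edge with center on the left, $P(r,s)\approx x^2/y$ and $P(s,r)\approx x^2y$, so the contribution is $-\beta$. With the center on the right it is $\beta$. Hence
$$-\log|l_1|=(\kappa-j)\alpha+d\beta,$$
where $j$ is again the integer of Lemma~\ref{lem:product}.

For $l_2$, let $P'$ and $\Delta'_r$ be obtained from $P$ and $\Delta_r$ by exchanging $m$ with $n$ and $x$ with $y$. Let $c_v$ be the signed number of $C$-edges of $\gamma$ around $v$, so that $c=\sum c_v$. If $c_v\ne0$, then $c_v$ is negative when the fan is on the left and positive when it is on the right. At an odd vertex of $\bar\gamma$ we have $|\Delta'_v|=|x|^2$. At an even vertex, Lemma~\ref{lem:vertex} gives
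$$|\Delta'_v|=|f(v)^2+y^2-4|=|y|^{2-2|c_v|}.$$

Consider a $D$-edge with center on the left. Then $P'(s,r)\approx xy^2$, and $|P'(r,s)|$ is determined by $P'(r,s)P'(s,r)=\Delta_r'\Delta_s'$. If $c_r$ or $c_s$ is nonzero, the center lies in the fan at that vertex, so $c_r,c_s\le0$. The contribution is therefore $-\alpha+(c_r+c_s)\beta$. In the same way, a $D$-edge with center on the right contributes $\alpha+(c_r+c_s)\beta$.

Consider a $B$-edge whose even end $v$ has value $g$. If $c_v=0$, then $|g|<|y|$ and $|P'(r,s)|=|P'(s,r)|=|xy|$, so the contribution is $0$. If $c_v<0$, then $f_R\approx-f_L\approx-xy/g\approx xg/y$. Hence
$$P'(s,r)=nf_R+n^{-1}f_L+xg\approx2xg,$$
and the product formula shows that the contribution is $c_v\beta$. The case $c_v>0$ is symmetric and also gives $c_v\beta$.

Every vertex with $c_v\ne0$ lies on two edges of $\bar\gamma$. Adding the contributions gives
$$-\log|l_2|=d\alpha+(\kappa-j-2c)\beta.$$
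Thus every zero of type $\gamma$ has vector $V_\gamma(\alpha,\beta)-(j+l)(\alpha,0,\beta,0)$. Every minimal path has such a zero, and its vector lies in $\Trop E\subset\cal B$. By Lemma~\ref{lem:upper}, translation by $-(j+l)(\alpha,0,\beta,0)$ therefore takes the finite set of all $V_\gamma(\alpha,\beta)$ into itself. So $j+l=0$.
\hfill$\Box$

\section{The Limiting Cases}
\label{sec:limits}

To reach the vectors (ii) and (iii), we follow the roots of $\varphi$ along a family of absolute values, ending where (\ref{eq:special}) applies. Let $\tau$ and $\varepsilon$ be indeterminates. For $\rho>0$, put
$$\Big|\sum a_{ij}\tau^i\varepsilon^j\Big|_\rho=\max\{e^i\rho^j:a_{ij}\ne0\},\qquad a_{ij}\in\mathbb C,$$
and extend this absolute value to the algebraic closure of $\mathbb C(\tau,\varepsilon)$. For $\rho=0$ set $\varepsilon=0$ and use $\mathbb C(\tau)$. Let $(m,n)$ be either $(\tau+\varepsilon,\tau)$ or $(\tau,1+\varepsilon)$, and let $Z_\rho$ be the multiset of the pairs $(\ell_1,\ell_2)$ belonging to the $q/2-1$ roots of $\varphi$.

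\begin{lemma}
\label{lem:continuous}
The multiset $Z_\rho$ depends continuously on $\rho\ge0$.
\end{lemma}

{\bf Proof:} Fix integers $i$ and $j$, and consider the monic polynomial whose roots are the values of $l_1^il_2^j$ at the roots of $\varphi$. Since $\varphi$ is monic, the coefficients of this polynomial are Laurent polynomials in $m$ and $n$. Their absolute values are continuous in $\rho$, and the constant term never vanishes. By the Newton polygon, the multiset of values of $i\ell_1+j\ell_2$ on $Z_\rho$ is continuous in $\rho$. In particular $Z_\rho$ is locally bounded, and any limit of $Z_{\rho'}$ as $\rho'\to\rho$ has the same projections as $Z_\rho$ in all rational directions. A finite multiset in the plane is determined by these projections.
\hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:main}:} Let $\gamma$ be a minimal path which is not a string, so that $\nu(\gamma)\ge2$. We show that ${\cal C}_\gamma\subset\Trop\Eirr$. The latter set is a closed cone, invariant under changing the sign of either pair and under exchanging the pairs. It contains the vectors (i) by Theorem~\ref{thm:count}.

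For (ii), take $(m,n)=(\tau+\varepsilon,\tau)$. If $\rho>e$, then $\alpha=\log\rho>\beta=1$. By Theorem~\ref{thm:count} and Lemma~\ref{lem:continuous}, $Z_e$ contains the pair given by $V_\gamma(1,1)$. For $0\le\rho\le e$ we have $\alpha=\beta=1$. Since $\Trop E\subset\cal B$, Lemma~\ref{lem:upper} shows that $\ell_1+\ell_2$ takes only finitely many values on all of these $Z_\rho$ together. So the part of $Z_\rho$ on the line
$$\ell_1+\ell_2=2(\kappa+l+d-c)$$
is nonempty and varies continuously for $0\le\rho\le e$. The maximum of $|\ell_1-\ell_2|$ on this part is at least $2|c|$ when $\rho=e$. By (\ref{eq:special}) it is $0$ when $\rho=0$. It therefore takes every value in between, and by symmetry we obtain all of the vectors (ii).

For (iii), take $(m,n)=(\tau,1+\varepsilon)$. If $1<\rho<e$, then $\alpha=1>\beta=\log\rho>0$, so $Z_1$ contains $(\kappa+l,d)$. For $0\le\rho\le1$ we have $\alpha=1$ and $\beta=0$, and by Lemma~\ref{lem:upper} there are only finitely many values of $\ell_1$. The maximum of $|\ell_2|$ on the part of $Z_\rho$ with $\ell_1=\kappa+l$ is thus continuous. It is at least $|d|$ when $\rho=1$, and by (\ref{eq:special}) it is $0$ when $\rho=0$. This gives all of the vectors (iii).

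Let $\cal C$ be the union of the sets ${\cal C}_\gamma$ for which $\gamma$ is not a string. By Lemma~\ref{lem:upper} and what we have just proved,
$$\Trop E\ \subset\ {\cal B}\ \subset\ \Pi_+\cup\Pi_-\cup{\cal C}\ \subset\ \Trop E.$$
So these sets are equal. The boundary of a surface which is not a fiber lies in ${\cal C}\subset\Trop\Eirr$.

It remains to show that $\Trop\Eirr\subset\cal C$. A rational point of $\Trop\Eirr$ comes from a point of $Y$. If $\alpha\beta(\alpha^2-\beta^2)\ne0$, it lies in $\cal C$ by Theorem~\ref{thm:count}, because a string receives no roots. Rational points are dense, so the relatively open set $\Trop\Eirr-\cal C$ lies in the part of $\Pi_+\cup\Pi_-$ where $\alpha\beta(\alpha^2-\beta^2)=0$. This is a finite union of lines. But every component of $Y$ dominates the $(m,n)$-plane, so $\Trop\Eirr$ has pure dimension two. Hence the difference is empty.
\hfill$\Box$

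\medskip
Taking $s=0$ in (iii) gives slopes that need not appear in the tables of \cite{HS}. For every minimal path which is not a string, there is an essential surface with slope $\kappa+l$ on $K_1$ and no boundary on $K_2$, whatever the value of $d$. For instance, ${\cal L}_{3/10}$ has such surfaces with slopes $2$ and $-2$.

\section{An Example}
\label{sec:example}

Let ${\cal L}_k={\cal L}_{(4k-1)/(8k)}$, the link obtained by $1/k$ surgery on a component of the Borromean rings, and assume that $k\ge2$. Here $l=-1$, and the six minimal paths $\gamma_1,\dots,\gamma_6$ are listed in \cite[Section~5]{HS}. The first five collapse to $\{\infty,\frac12,\frac{4k-1}{8k}\}$, which has $h=4k$. Table~\ref{table:Lk} gives their invariants. The values of $\nu$ add up to $8k$, and the numbers of roots add up to $4k-1$, as they must.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{The roots of $\varphi$ for ${\cal L}_k$ when $t=\alpha/\beta>1$.}
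\label{table:Lk}
\begin{center}
\begin{tabular}{|c|ccc|c|c|c|}
\hline
path&$\kappa$&$d$&$c$&slopes&$\nu$&roots\\
\hline\hline
$\gamma_1$&$1$&$2$&$0$&$(2t^{-1},2t)$&$2k$&$k$\\
$\gamma_2$&$1$&$0$&$0$&$(0,0)$&$2k-1$&$k-1$\\
$\gamma_3$&$1$&$0$&$0$&$(0,0)$&$2k-1$&$k-1$\\
$\gamma_4$&$1$&$-2$&$0$&$(-2t^{-1},-2t)$&$2k-2$&$k-1$\\
$\gamma_5$&$1$&$-2$&$2k-1$&$(-2t^{-1},2-4k-2t)$&$2$&$1$\\
$\gamma_6$&$1-4k$&$0$&$1-2k$&$(-4k,-2)$&$2$&$1$\\
\hline
\end{tabular}
\end{center}
\end{table}

None of these paths is a string, so irreducible characters detect all of their slopes. However, in contrast to the Whitehead link \cite{T2}, the Dehn surgery component does not.

To see this, let $\pm g_0$ be one of the $k-1$ pairs of nonzero roots of $\sigma_{2k}$. If $f(\frac12)=\pm g_0$, then the solution of (\ref{eq:fan}) around the vertex $\frac12$ has period $4k$, and so $f(\frac{4k-1}{8k})=f(\infty)=0$. Hence $\Delta(z)+g_0^2$ divides $\varphi$. (For the factorization of this character variety, see Tran \cite{Tr1}.) At a root of one of these $k-1$ quadratic factors, $f$ is small at $\infty$, $\frac12$ and $\frac{4k-1}{8k}$. Since $u_1=u_{4k+1}$, exactly one of the two $D$-edges has its center in the fan. So $d=0$, and the root has type $\gamma_2$ or $\gamma_3$. By Theorem~\ref{thm:count}, these factors account for all $2k-2$ roots of those two types.

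On each of these factors $\tr[A,B]=2-g_0^2$ lies in the interval $(-2,2)$, so none of them contains a discrete faithful character. The roots on a Dehn surgery component therefore have type $\gamma_1$, $\gamma_4$, $\gamma_5$ or $\gamma_6$, and all of these have $\ell_1\ne0$. Thus no Dehn surgery component detects the boundary curves $(0,\alpha,0,\beta)$ with $\alpha>\beta>0$, and Theorem~\ref{thm:main} cannot be strengthened in this direction.

\end{document}
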